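# Chained fans: the S topology, the Hawaiian earring group and unparameterised rough paths are not regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Jakubowski's S topology on the Skorokhod space is neither regular nor linear. The same method shows that the quotient topologies on the Hawaiian earring group and on unparameterised rough paths are not regular. This answers questions of Jakubowski, of Fabel and Brazas, and of Cass and Turner. We also characterise regularity for the fundamental groups of locally path-connected planar or one-dimensional metrizable spaces, and for the sequential topologies of a large class of locally convex spaces. The method is an infinite iteration of a product construction from Shibakov's classification of sequential analytic groups.

## 1. Problems and results

A space is *regular* if a point and a closed set not containing it have disjoint neighbourhoods. Every group topology is regular.

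### The S topology

Jakubowski [12] introduced the S topology on the space D of càdlàg functions in 1997. It is used in limit theorems for semimartingales, in homogenisation and in martingale optimal transport. It is Hausdorff, and addition is sequentially continuous.

In [13], Jakubowski constructed a locally convex topology Σ ⊂ S with the same convergent sequences. He asked whether S = Σ, and recorded that it was unknown whether S is linear or completely regular. Kiiski [14] worked instead with the topology S\* generated by the S-continuous real functions. He reported that even the regularity of S was open [14, Remark 5.3].

**Theorem A.** *The S topology is not regular, and neither is its restriction to the continuous functions. In particular, S is not a linear topology. Addition is also discontinuous for S\*. Hence Σ ⊊ S\* ⊊ S.*

### Fundamental groups

Let π₁^qtop(X) denote the fundamental group with the quotient topology from the loop space. Fabel [9] proved that for the Hawaiian earring ℍ it is not a topological group, and asked whether it is regular.

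Brazas [3] found T₁ non-regular fundamental groups of spaces that are themselves non-regular. For compact metric X, Brazas and Fabel [4] proved that T₃ implies T₄ for π₁^qtop(X). They left as "a fundamental open question" whether T₁ implies T₄. Both questions have negative answers.

**Theorem B.** *The Hausdorff space π₁^qtop(ℍ) is not regular. More generally, let X be a path-connected, locally path-connected metrizable space that has covering dimension at most one or is a subset of the plane. The following are equivalent:*

1. *π₁^qtop(X) is regular;*
2. *it is a topological group;*
3. *it is discrete;*
4. *X is semilocally simply connected.*

### Unparameterised paths

Let 𝒞_p be the space of weakly geometric p-rough paths in ℝ^d modulo tree-like equivalence, with the quotient of the p-variation topology. Cass and Turner proved that it is Hausdorff and not metrizable, in [6] for p = 1 and in [7] in general. Both papers ask whether it is completely regular, a property needed in applications of expected signatures. Remark 3.6 of [6] also asks about continuity of the group operations.

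**Theorem C.** *For all p ≥ 1 and d ≥ 2, the space 𝒞_p is not regular. In particular, it is not a topological group.*

### Locally convex spaces

For a locally convex space E, let sE be E with the topology whose closed sets are the sequentially closed sets. A *cs\*-network at 0* is a family of sets with the following property: given a null sequence and a neighbourhood U of 0, some member contained in U contains infinitely many terms.

Banakh and Zdomskyy [1] proved that a sequential topological group with a countable cs\*-network at the identity is metrizable or has an open k_ω-subgroup. We obtain a classification under the weaker assumption of regularity.

**Theorem D.** *Let E be a sequentially complete Hausdorff locally convex space with a countable cs\*-network at 0. The following are equivalent:*

1. *sE is regular;*
2. *sE is normal;*
3. *sE has countably many closed metrizable subspaces such that every convergent sequence is eventually in one of them.*

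**Corollary E.** *The sequential topology on the space of distributions 𝒟′(Ω), for nonempty open Ω ⊂ ℝ^d, is not regular. For a Polish space X, and C(X) with the compact-open topology, sC(X) is regular if and only if X is locally compact.*

Dudley [8] had shown that s𝒟′ is not a linear topological space. Schröder [17] had shown that the sequential topology on ℕ^(ℕ^ℕ) is not regular, and that sC(X) can fail to be regular for Polish X. His is the closest earlier non-regularity theorem that I know.

### The method

The decisive step in Shibakov's classification [18, Lemma 10] multiplies points of closed discrete sets by points of a sequential fan. The indices are coupled so that each factor blocks the convergence that the other would allow. The products then form a sequentially closed set that omits the identity but meets UU for every neighbourhood U of the identity. Related two-factor constructions occur in [1] and [9]. They yield a contradiction only when multiplication is jointly continuous.

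We use infinitely many factors. Take smaller and smaller fans c_k(a,j), where c_k(a,j) tends to the identity as j → ∞, while a must stay bounded along convergent sequences. Form the products

c₁(1,α₁) c₂(α₁,α₂) c₃(α₂,α₃) ⋯ .

Each factor blocks the convergence of the preceding one, so these products form a closed set. But all partial products can be kept inside a given neighbourhood U, so this set meets the closure of U. Joint continuity is no longer involved.

Theorem D also follows the other half of Shibakov's argument, in which the fan is thinned against a countable family that captures all convergent sequences.

## 2. The chaining lemma

Let ℕ = {1,2,…}. Let Seq be the set of finite or infinite sequences σ = (σ₁,σ₂,…) in ℕ, including the empty sequence ∅. We always put σ₀ = 1. The letter α denotes an infinite sequence.

Suppose that a Hausdorff space Y comes with a class of convergent sequences, called *basic*, such that:

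- constant sequences are basic;
- a set is closed if it contains the limit of every basic sequence lying in it.

For example, if Y is a quotient of a metric space, we can take the images of convergent sequences.

**Lemma 1.** *Let Z be a topological space and f: Z → Y a continuous map. Suppose Φ: Seq → Z satisfies the following.*

**(a)** *For every finite s, we have Φ(s₁,…,s_k,j) → Φ(s) as j → ∞.*

**(b)** *If, for every k, the sequence σⁿ begins with α₁,…,α_k for all large n, then Φ(σⁿ) → Φ(α).*

**(c)** *If the αⁿ are infinite and (fΦ(αⁿ))_n is basic, then sup_n αⁿ_k < ∞ for every k.*

*Then Z is not regular.*

**Proof.** Applying (c) to constant sequences in Y gives an N such that fΦ(α) = fΦ(∅) implies α₁ ≤ N. Put

F₀ = {fΦ(α) : α infinite, α₁ > N}.

Suppose a basic sequence fΦ(αⁿ), with αⁿ₁ > N, converges to y. By (c), a subsequence of (αⁿ) converges coordinatewise to some α with α₁ > N. By (b) and the Hausdorff property, y = fΦ(α). Thus F₀ is closed. So F = f⁻¹(F₀) is closed and omits Φ(∅).

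Let U be an open neighbourhood of Φ(∅). By (a), choose successively α₁ > N, α₂, α₃, … so that Φ(α₁,…,α_k) ∈ U for all k. By (b), the point Φ(α) ∈ F lies in the closure of U. ∎

When f is not mentioned, it is the identity.

## 3. Proof of Theorem A

By a time change we may work on [0,1]. Recall the definition from [12, 13]. We write x_n →_S x if, for every ε > 0, there are càdlàg functions v_n, v of finite variation such that

‖x_n − v_n‖_∞ ≤ ε, ‖x − v‖_∞ ≤ ε, and ∫h dv_n → ∫h dv for all h ∈ C[0,1].

Here dv includes the mass v(0) at 0. A set is S-closed when it is closed under →_S. We take these sequences as basic.

Convergence →_S implies convergence in L¹ and at t = 1 [13, Sections 3 and 4], so S is Hausdorff. Let N_η(x) be the largest number of non-overlapping intervals [s,t] with |x(t) − x(s)| > η. We need three facts.

**(S1)** *Uniform convergence implies →_S.* Take a step function v within ε/2 of x, and put v_n = v for large n.

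**(S2)** *Suppose the y_n are continuous, vanish at 0 and 1, have uniformly bounded variation, and tend to 0 in L¹. Then x + y_n →_S x.* Take v_n = v + y_n. For h ∈ C¹ we have ∫h dy_n = −∫h′y_n dt → 0. The variation bound extends this to continuous h.

**(S3)** *If x_n →_S x, then sup_n N_η(x_n) < ∞ for every η > 0.* With ε = η/4, the variation of v_n is at least N_η(x_n)η/2. These variations are bounded by the Banach–Steinhaus theorem.

### S is not regular

Let c_k(a,j) be the continuous piecewise linear function that consists of a adjacent congruent tents of height 2⁻ᵏ filling [2⁻ᵏ, 2⁻ᵏ(1+1/j)], and vanishes elsewhere. Its variation is 2a·2⁻ᵏ, and its L¹ norm is at most 1/j. For different k these intervals do not overlap. Define

Φ(σ) = ∑_k c_k(σ_{k−1}, σ_k),

where k runs over the positions of σ. Each Φ(σ) is continuous.

Condition (a) follows from (S2), and (b) follows from (S1). For η = 2⁻ᵏ⁻¹ we have N_η(Φ(α)) ≥ α_{k−1}, so (S3) gives (c). Apply Lemma 1 with Z the subspace of continuous functions and f its inclusion in (D,S). Then Z is not regular, and hence neither is (D,S).

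### Addition is not S\*-continuous

Here the original two-factor construction suffices. For n ≥ 2 and i ≥ 1, put

e_{n,i} = c_n(i,1) + c₁(n,i).

There is δ_{n,i} > 0 such that every x ∈ D with ‖x − e_{n,i}‖₁ < δ_{n,i} satisfies

N_{1/4}(x) ≥ n and N_{2^{−n−1}}(x) ≥ i. (1)

Indeed, an L¹-convergent sequence has an almost everywhere convergent subsequence. The intervals witnessing (1) for the continuous function e_{n,i} can be chosen with endpoints in any set of full measure.

Define

ψ(x) = sup_{n,i} max{0, 1 − ‖x − e_{n,i}‖₁/δ_{n,i}}.

By (S3) and (1), a basic sequence together with its limit meets only finitely many of these L¹ balls: first n is bounded, and then i is bounded. Hence ψ is S-continuous. Also ψ(0) = 0 and ψ(e_{n,i}) = 1.

Let U be an S-open neighbourhood of 0. By (S1), U contains a uniform ball about 0. So for some n ≥ 2 it contains c_n(i,1) for all i. By (S2), it also contains c₁(n,i) for large i. Thus U + U is never contained in the S\*-neighbourhood {ψ < 1} of 0, and addition is not S\*-continuous.

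Finally, Σ is completely regular and coarser than S, so Σ ⊂ S\* ⊂ S. Both inclusions are strict, because Σ is linear and S\* is regular. ∎

## 4. Proof of Theorem B

### Counting letters

Realise ℍ as the set of points of (S¹)^ℕ with at most one coordinate different from 1. Let ℓ_k be the class of the kth circle. Projection to the first m circles gives a continuous homomorphism ρ_m from π₁^qtop(ℍ) to the discrete free group on ℓ₁,…,ℓ_m. These homomorphisms separate points [16], so π₁^qtop(ℍ) is Hausdorff. Its basic sequences are the classes of uniformly convergent sequences of loops.

Let λ_k(g) be the supremum over m of the number of letters ℓ_k^{±1} in the reduced word ρ_m(g). Then

λ_k(gh) ≤ λ_k(g) + λ_k(h) and λ_k(g⁻¹) = λ_k(g).

In a finite wedge of circles, an excursion from the base point contributes at most one letter. It contributes none unless it reaches the point −1 of its circle. So if λ_k([γ]) ≥ N, the kth coordinate of γ travels from 1 to −1 on N non-overlapping intervals. By equicontinuity, λ_k is finite and bounded along basic sequences. This is Fabel's oscillation estimate [9].

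### A criterion valid in any dimension

Say that (X,x₀) has *property (W)* if, for every neighbourhood N of x₀, there are a loop b in N based at x₀ and a continuous map g: X → S¹ such that

- g = 1 at x₀ and outside N;
- deg(g∘b) ≠ 0.

The earring clearly has (W).

**Proposition 2.** *If X is metrizable and (X,x₀) has (W), then π₁^qtop(X,x₀) is not regular.*

**Proof.** By composing g with a degree-one self-map of S¹ that equals 1 near 1, we may assume that g = 1 near x₀. Choose recursively balls N₁ ⊃ N₂ ⊃ ⋯ about x₀, with radii tending to 0, and b_n, g_n as in (W) for N_n, such that g_n = 1 on N_{n+1}.

The sets {g_n ≠ 1} are disjoint, so r = (g_n)_n is a continuous map X → ℍ. We apply Lemma 1 with f = r_\*. Put u_n = f([b_n]).

Using commutator powers as in [9], let

c_k(a,j) = (b_k b_{k+j} b_k⁻¹ b_{k+j}⁻¹)^a,

with equal time given to the 4a factors. This is a loop in N_k. As j → ∞, it converges uniformly to a null-homotopic loop.

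Put J_k = [1 − 2¹⁻ᵏ, 1 − 2⁻ᵏ]. Let Φ(σ) be the class of the loop that runs through c_k(σ_{k−1},σ_k) during J_k, for each position k of σ, and equals x₀ elsewhere. Conditions (a) and (b) follow from uniform convergence of these loops.

To prove (c), put w_k(a,j) = f([c_k(a,j)]). We claim that

λ_k(w_k(a,j)) ≥ 2a. (2)

Project to the free group on A = ℓ_k and B = ℓ_{k+j}. This cannot increase the number of letters A^{±1}. Since g_k∘b_{k+j} is constant, u_{k+j} maps to B^d with d ≠ 0. The image of u_k has nonzero exponent sum in A. So it equals B^s v B^t, where the reduced word v begins and ends with A^{±1}. Thus w_k(a,j) maps to

B^s (v B^d v⁻¹ B⁻ᵈ)^a B⁻ˢ.

No letter A^{±1} cancels in this word, which proves (2).

Next, λ_k(u_n) = 0 for n > k. So M_k = sup_n λ_k(u_n) is finite, and λ_k(w_i(a,j)) ≤ 4aM_k for all i, a, j. We can write

fΦ(α) = w₁(α₀,α₁) ⋯ w_k(α_{k−1},α_k) · z,

where z comes from a loop in N_{k+1}, so that λ_k(z) = 0. By (2) and subadditivity,

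2α_{k−1} ≤ λ_k(fΦ(α)) + 4M_k(α₀ + ⋯ + α_{k−2}).

Since λ_k is bounded along basic sequences, (c) follows by induction on k. ∎

### One-dimensional and planar spaces

**Lemma 3.** *Let X be metrizable, and either of covering dimension at most one or a subset of the plane. Suppose every neighbourhood of x₀ contains a loop at x₀ that is essential in X. Then (X,x₀) has (W).*

**Proof.** *Dimension at most one.* Let N be an open neighbourhood of x₀, and let P ⊂ N be the image of an essential loop at x₀. The Peano continuum P contains a simple closed curve C, since otherwise it would be a dendrite and hence contractible.

Join x₀ to C by a possibly degenerate arc L ⊂ P that meets C only at its endpoint. Let b follow L, go once round C, and return along L. Define g to be 1 on L ∪ (X∖N) and to have degree one on C. Since dim X ≤ 1, every circle-valued map on a closed subset extends to X. This gives (W).

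*The plane.* Assume X ⊂ ℂ and x₀ = 0. Let B_R be the open disc of radius R about 0. We first show:

(∗) For every R > 0, some loop at 0 in X ∩ B_R has nonzero winding number about some z ∈ B_R∖X.

Let P ⊂ X ∩ B_R be the image of an essential loop at 0. The union of P and its bounded complementary components is a Peano continuum in B_R that does not separate the plane. By Borsuk's classical theorem it is an absolute retract, hence contractible. It therefore contains a point z ∉ X.

Since P separates z from infinity, the function w − z has no continuous logarithm on P, by Borsuk's separation criterion. As P is connected and locally path-connected, the lifting criterion gives the loop required in (∗).

Now suppose X ∩ B_R ⊂ N. By (∗), choose z′ ∈ B_R∖X. Apply (∗) again with radius |z′| to obtain z and b. Put h(w) = (w − z)/(w − z′). The loop b does not wind about z′, so h∘b has nonzero winding number about 0.

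The function h has a continuous logarithm on {|w| ≥ R}, and hence on the closed subset {0} ∪ (X∖B_R) of X. By Tietze's theorem, extend this logarithm to a continuous function χ: X → ℂ. Then g = he^{−χ}/|he^{−χ}| witnesses (W). ∎

The group π₁^qtop(X) is independent of the base point up to topological isomorphism [4]. So Proposition 2 and Lemma 3 give (1)⇒(4) in Theorem B. The implication (4)⇒(3) is proved in [5], and (3)⇒(2)⇒(1) is immediate. ∎

## 5. Proof of Theorem C

Let Ω_p consist of the continuous paths X on [0,1] in the free nilpotent group of step ⌊p⌋ over ℝ^d that start at the identity and have finite p-variation ‖X‖_p for the Carnot–Carathéodory metric d_CC. Write X_{s,t} = X_s⁻¹X_t, and let π_i be the projection to tensor level i. The metric on Ω_p is

d_p(X,Y) = max_{1≤i≤⌊p⌋} sup (∑ |π_i(X_{s,t} − Y_{s,t})|^{p/i})^{i/p}.

The supremum is over partitions of [0,1], and the sum is over their intervals [s,t].

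We use the following published facts.

**(R1)** Two paths in Ω_p are tree-like equivalent exactly when their signatures agree. In that case, the first followed by the reverse of the second factors continuously through a loop in a real tree [15, 2]. Each level of the signature is continuous, so 𝒞_p is Hausdorff [7].

**(R2)** The canonical lift of paths of bounded variation is continuous from 1-variation to d_p, and ‖·‖_p is d_p-continuous [10, Chapters 8 and 9].

We also need an elementary estimate.

**(R3)** Suppose ‖X‖_p, ‖Y‖_p ≤ 2, the two paths agree on [0,τ], and both have p-variation at most η ≤ 1 on [τ,1]. Then d_p(X,Y) ≤ Cη, where C depends only on p and d.

Indeed, intervals to the left of τ contribute nothing. Those to the right are controlled by |π_i X_{s,t}| ≤ C d_CC(X_s,X_t)^i and the same bound for Y. At most one interval straddles τ, and there X_{s,t} − Y_{s,t} = X_{s,τ} ⊗ (X_{τ,t} − Y_{τ,t}).

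The next lemma will give condition (c).

**Lemma 4.** *Let x be a continuous real function of finite p-variation. Let ω(r) be the supremum of ∑|x(v_i) − x(u_i)|^p over finite families of non-overlapping intervals [u_i,v_i] on which |x| ≤ r. Then ω(r) → 0 as r → 0.*

**Proof.** Suppose ω(r) > η > 0 for all r > 0. Fix r and take a family with sum greater than η and with nonzero increments.

One of the two end quarters of the segment from x(u_i) to x(v_i) omits 0. Shrink [u_i,v_i] to an interval that x maps onto this quarter, endpoints to endpoints. The new family has sum greater than 4⁻ᵖη, and it lies in {r′ < |x| ≤ r} for some r′ > 0.

Repeat with r′ in place of r, and so on. The resulting families are mutually disjoint, so x has infinite p-variation, a contradiction. ∎

### The construction

Put ε_{k,a} = 2⁻ᵏ(2a)^{−1/p}. For δ ≥ 0, let γ_{k,a,δ} vanish outside J_k. During J_k, let it travel a times round the triangle

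0 → ε_{k,a}e₁ → δe₂ → 0,

linearly and with equal time for each side.

As δ → 0, this path converges in 1-variation to γ_{k,a,0}. The latter is a loop in a line, so its signature is trivial. Its lift has p-variation (2a)^{1/p}ε_{k,a} = 2⁻ᵏ. By (R2), choose δ_{k,a} > 0 such that the lift of γ_{k,a,δ} has p-variation at most 2¹⁻ᵏ for all δ ≤ δ_{k,a}. Let c_k(a,j) be the path γ_{k,a,δ} with δ = δ_{k,a}/j.

For σ ∈ Seq, let X^σ be the lift of ∑_k c_k(σ_{k−1},σ_k) on [0,1). Since p-variation is subadditive under concatenation, its p-variation on [1 − 2⁻ᵏ, 1) is at most 2¹⁻ᵏ for every k ≥ 0. So X^σ extends to an element of Ω_p. Let Φ(σ) be its class.

Condition (a) follows from (R2) and the multiplicativity of the signature. Condition (b) follows from (R3).

### Verification of (c)

Suppose X_n → X in Ω_p and X_n is equivalent to X^{αⁿ}. Let x_n and x be the first coordinates of the first levels of X_n and X. Then x_n − x → 0 in p-variation, and therefore uniformly.

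By (R1), the first levels of X_n and X^{αⁿ} are the images, under one continuous map, of two paths ξ and ζ in a real tree with the same endpoints. The first level of X^{αⁿ} is locally injective on [0,1), because consecutive sides are never parallel. So ζ is locally injective there too.

A locally injective path in a real tree traces an arc monotonically. By continuity at 1, the path ζ traces the arc from ζ(0) to ζ(1). Every path joining these endpoints, in particular ξ, visits the points of that arc with first hitting times in the same order.

Fix k, and put a_n = αⁿ_{k−1} and ε_n = ε_{k,a_n}. It follows that there are a_n non-overlapping intervals on which x_n goes from 0 to ε_n. After shrinking them, we may assume that 0 ≤ x_n ≤ ε_n on each. Minkowski's inequality gives

2^{−k−1/p} = a_n^{1/p} ε_n ≤ ‖x_n − x‖_p + ω(ε_n + ‖x_n − x‖_∞)^{1/p}.

If a_n → ∞ along a subsequence, the right side tends to 0 by Lemma 4, which is impossible. So (c) holds, and Lemma 1 applies. ∎

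## 6. Proof of Theorem D

**(3)⇒(2).** Let M₁, M₂, … be the given subspaces. They cover E, and a function on sE is continuous once its restriction to every M_n is continuous. Given disjoint closed sets A and B, start with the function equal to 0 on A and 1 on B. Extend it successively over M₁, M₂, … by Tietze's theorem.

**(2)⇒(1)** holds because sE is Hausdorff. It remains to prove (1)⇒(3).

### Preparation

A *disc* is a closed absolutely convex set. Passing to hulls and enlarging the family, we may assume that the countable network 𝒩 consists of discs and is closed under finite intersections and closed absolutely convex hulls of finite unions.

For a disc neighbourhood U of 0, choose Q₁(U) ⊂ Q₂(U) ⊂ ⋯ cofinal among the members of 𝒩 contained in U. Call a sequence of sets (A_m) *null* if every neighbourhood of 0 contains all but finitely many of them. We use two observations.

**(N1)** *If (A_m) is null and ε > 0, then for some a we have A_m ⊂ εQ_a(U) for all large m.*

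By scaling, take ε = 1. If the claim fails, choose m₁ < m₂ < ⋯ and x_a ∈ A_{m_a}∖Q_a(U). This null sequence contradicts the network property.

**(N2)** *Suppose every null sequence of points is eventually in some member of a countable family. If (A_m) is null, then some A_m lies in a member of that family.*

List the family as (G_m), repeating each member infinitely often. If the claim fails, points chosen from A_m∖G_m give a contradiction.

Call P ∈ 𝒩 *good* if for every U there is an a such that every null sequence in P is eventually in Q_a(U). We show that either (3) holds or sE is not regular.

### Case 1: every null sequence is eventually in a good set

Let P be good. The members of 𝒩 that eventually contain every null sequence in P form a countable family. It is closed under finite intersections and has members inside every neighbourhood of 0. So there is a decreasing null sequence of discs R_m ⊂ P such that a sequence in P is null exactly when it is eventually in each R_m. Put

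V_m = {(x,y) ∈ P² : (x − y)/2 ∈ R_m}.

For every m there is an l with V_l∘V_l ⊂ V_m. Otherwise, pairs (x_l,z_l) ∈ (V_l∘V_l)∖V_m would give a null sequence (x_l − z_l)/2 in P∖R_m.

Thus the V_m form a countable base of a separated uniformity on P, whose convergent sequences are those of E. As a closed subspace of sE, the set P is sequential. Hence it is metrizable.

Now let x_n → x. Choose a good P that eventually contains x_n − x, with R_m as above. The sets x/m + R_m form a null sequence. By (N2), one of them lies in a good set P′. For that m, the sequence (x_n − x)/m is eventually in R_m, so x_n is eventually in mP′. The sets mP′, with m ∈ ℕ and P′ good, therefore witness (3).

### Case 2: some null sequence is not eventually in any good set

By (N1), the members of 𝒩 that eventually contain this sequence include a decreasing null sequence P₁ ⊃ P₂ ⊃ ⋯. None of them is good. Choose U_k witnessing that P_k is not good, and write Q^k_a = Q_a(U_k).

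Using (N1), pass recursively to a subsequence of (P_k) and discard initial terms of each (Q^k_a)_a, so that

P_{k+1} ⊂ (1/8)Q^k_1.

For all k and a, choose a null sequence (c_k(a,j))_j in P_k∖Q^k_a.

Let q_k be the gauge of ⋃_a Q^k_a. By (N1), q_k tends to 0 along null sequences. It is therefore a finite, sequentially continuous seminorm. Deleting initial terms, assume that q_k(c_k(a,j)) ≤ 1/8 for all a and j.

**Claim.** *If a_n → ∞, j_n ∈ ℕ and t_n ∈ P_{k+1}, then s_n = c_k(a_n,j_n) + t_n does not converge.*

Suppose s_n → s. Then q_k(s) ≤ 1/4, so s ∈ (1/2)Q^k_a for some a. By (N1), after increasing a we also have s_n − s ∈ (1/8)Q^k_a for large n. Hence

c_k(a_n,j_n) = s + (s_n − s) − t_n ∈ Q^k_a

for large n. This is false once a_n ≥ a, and the claim follows.

Define

Φ(σ) = ∑_k 2⁻ᵏ c_k(σ_{k−1},σ_k).

The series converges by sequential completeness, and the tail after term k lies in 2⁻ᵏP_{k+1}. This gives (b), and (a) is clear.

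Take all convergent sequences as basic. Suppose Φ(αⁿ) converges but (c) fails. Let k ≥ 2 be least such that (αⁿ_{k−1})_n is unbounded. Along a subsequence, αⁿ_{k−1} → ∞ and all earlier coordinates are constant. The first k − 2 summands are then constant, and summand k − 1 tends to 0. So c_k(αⁿ_{k−1},αⁿ_k) + t_n converges for some t_n ∈ P_{k+1}, contrary to the claim.

Thus (c) holds, and sE is not regular by Lemma 1. ∎

### Proof of Corollary E

Both spaces are complete, where 𝒟′(Ω) has the strong topology. Its convergent sequences are the same as the weakly convergent ones.

Both spaces also have a base (U_α) at 0 indexed by ℕ^ℕ and decreasing in α. For 𝒟′(Ω), use the polars of the bounded sets given by bounds on the support and on each derivative. For C(X), fix a complete metric and a dense sequence, and use the sets {f : |f| ≤ 1/α₁ on K_α}. Here K_α is the compact set of points that, for every m, lie at distance at most 1/m from one of the first α_m points of the sequence.

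Such a base gives a countable cs\*-network [11], by the same intersections along a tree as in [18, Lemma 5]. For finite s, let D_s be the intersection of all U_β with β extending s. Suppose a null sequence is not eventually in any D_{(α₁,…,α_k)}. Then it has a subsequence with kth term outside U_{βᵏ}, where βᵏ → α coordinatewise. A coordinatewise upper bound β for the βᵏ gives a neighbourhood U_β missing this subsequence, a contradiction. So Theorem D applies.

Suppose s𝒟′(Ω) is regular. Take points x_m leaving every compact subset of Ω. The sets

A_m = {j⁻¹ ∂₁^a δ_{x_m} : a, j ∈ ℕ}

form a null sequence. By Theorem D and (N2), one of them lies in a closed metrizable subspace. Hence j_a⁻¹ ∂₁^a δ_{x_m} → 0 as a → ∞ for suitable j_a. This is impossible, because a convergent sequence of distributions has locally bounded order.

If the Polish space X is locally compact, then C(X) is metrizable. Otherwise, choose a point x₀ with no compact neighbourhood. For each a, choose a sequence (x_{a,j})_j within distance 1/a of x₀ and without cluster points. Put

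f_{a,j}(x) = max{0, 1 − j·d(x,x_{a,j})}.

Then f_{a,j} → 0 as j → ∞, since each compact set meets only finitely many of the supports. No diagonal sequence f_{a,j_a} tends to 0, because x_{a,j_a} → x₀ and f_{a,j_a}(x_{a,j_a}) = 1. Applying the preceding argument to the null sequence A_m = {f_{a,j}/m : a, j ∈ ℕ} shows that sC(X) is not regular. ∎
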